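\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Higher Weight Spectra and Betti Numbers of $\RM_2(d,m)$]{Asymptotic Formulas for the Higher Weight Spectra and Betti Numbers of Reed-Muller Codes $\RM_2(d,m)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
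We prove a local limit theorem for the weight distribution, and for all the higher weight spectra, of the binary Reed-Muller codes of every order $d\ge 3$. The support weight of a random $r$-dimensional subcode follows the binomial law restricted to the multiples of an explicit power of $2$. The error term saves a power of the length, uniformly in $d$ and $r$. As a special case, we obtain an asymptotic formula for the number of balanced Boolean functions of degree at most $d$. We deduce asymptotic formulas for the Betti numbers, in any fixed homological degree, of the associated matroids and their elongations when $d/m$ is small. We also prove the conjecture of Cusick and Cheon that a Reed-Muller code has more balanced words than any of its other cosets.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a linear code of length $N$ and dimension $k$. For $1\le r\le k$, denote by $A_w^{(r)}(C)$ the number of subcodes of dimension $r$ whose support has $w$ elements. These numbers go back to Helleseth, Kl{\o}ve and Mykkeltveit \cite{HKM} and are known as the \emph{higher weight spectra} of $C$. They include the weight distribution ($r=1$), and they determine the generalized Hamming weights. Still finer invariants are the \emph{Betti numbers} of the parity check matroid of $C$ and of its elongations \cite{JV,JRV}.

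For the Reed-Muller codes $\RM_q(d,m)$, finding these invariants is an old problem, even when $q=2$ and $r=1$ (see \cite[Chapter 15]{MS}). Sloane and Berlekamp \cite{SB} found the weight distribution of $\RM_2(2,m)$. For $3\le d\le m-4$, exact results cover the low weights (see, e.g., \cite{KT}) and a few individual codes, the most recent being $\RM_2(3,11)$, by Khoruzhii, Gel{\ss} and Pokutta \cite{KGP}. The higher weight spectra were found by Jurrius \cite{J} for $d=1$, and by Ghorpade, Johnsen, Ludhani and Pratihar \cite{GJLP} for $\RM_q(2,2)$, along with the Betti numbers. The latter paper is our starting point. It draws attention to the general problem, and in particular to the weight distribution of $\RM_2(3,m)$.

In the absence of exact formulas, one looks for estimates as $m\to\infty$. Bounds on an exponential scale for the number of words of weight far from $N/2$ are due to Kaufman, Lovett and Porat \cite{KLP}, Ben-Eliezer, Hod and Lovett \cite{BHL}, Abbe, Shpilka and Wigderson \cite{ASW}, Sberlo and Shpilka \cite{SS}, and Samorodnitsky \cite{Sa}, among others. Almost all codewords, however, have weight close to $N/2$. Here Dalzell, Harrow, Koh and La Placa \cite{DHKL} showed that the normalized weight of a random cubic has Gaussian moments in the limit. This counts the words whose weight lies in an interval of length comparable to $\sqrt N$, but does not count the words of a given weight. As far as we know, there is no earlier asymptotic formula for any individual coefficient in this range, for any fixed $d\ge3$. For the middle coefficient, which counts the balanced Boolean functions of degree at most $d$, conjectural bounds were proposed by Cusick and Cheon \cite{CC}.

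Our main result is such a formula, for all orders $d\ge 3$ and all dimensions $r$ at once. In geometric terms, it gives the probability that $r$ random hypersurfaces of degree at most $d$ in $\F_2^m$ have exactly $z$ rational points in common. A theorem of Ax forces $z$ to be divisible by a certain power of $2$, which for cubics and small $r$ is about $N^{1/3}$. We show that, apart from this divisibility, the answer is asymptotically the same as for $r$ random Boolean functions. For example, the proportion of balanced words in $\RM_2(d,m)$ is
$$
\frac{2^{\lceil m/d\rceil}}{\sqrt{2\pi N}}\left(1+O(N^{-c})\right),\qquad N=2^m,\quad 3\le d\le m,
$$
for an absolute constant $c>0$. From the main result we derive asymptotic formulas for Betti numbers. The method also gives a short proof of the conjecture of Cusick and Cheon \cite{CC} on balanced words in cosets, in the stronger form that Borissov \cite{Bo} established for $d=1$ and for $d\ge (m-1)/2$.

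The proof starts from a known fact, which underlies the computations in \cite{KGP}: the weight enumerator of $\RM_2(d,m)$ is a sum of squares of coset weight enumerators. We use this positivity repeatedly, in the manner of the Gowers-Cauchy-Schwarz inequality \cite{Go} and the chessboard estimates of statistical mechanics \cite{FILS}. The main new point is that it lets us replace $\F_2^m$, at almost no cost, by a random subvariety so small that a random polynomial takes independent values on it.

The results on weights are stated in Section~\ref{sec2}. The strategy is described in Section~\ref{sec3}, where the result on cosets is also proved. The proof of the main theorem is completed in Section~\ref{sec7}. The result on Betti numbers is stated and proved in Section~\ref{sec8}.

\section{The Code $\RM_2(d,m)$ and its Higher Weight Spectra}\label{sec2}

All codes in the sequel are binary. We write $\RM(d,n)$ for the space of functions $\F_2^n\to\F_2$ given by polynomials of degree at most $d$, and $k(d,n)=\sum_{i\le d}\binom ni$ for its dimension. If $d\ge n$, this is the space of all functions. The support $\Supp(U)$ of a subcode $U$ is the complement of the set of common zeros of $U$. For a function $g$ on $\F_2^n$, let
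$$
W(g)=\sum_{x}(-1)^{g(x)}=2^n-2\,\wt(g).
$$
The number of $r$-dimensional subspaces of $\F_2^k$ is denoted by $\gb kr$. The constants implied by $O$ and $\ll$ are absolute unless a subscript indicates otherwise.

\begin{definition}\label{def:par}
For integers $1\le d\le m$ and $r\ge1$, let $C=\RM(d,m)$ and put
$$
N=2^m,\quad k=k(d,m),\quad L=\lceil m/d\rceil,\quad D=2^{\max(L-r,\,0)},\quad p=2^{-r},\quad \lambda=pN.
$$
For $0\le w\le N$, write $A^{(r)}_w=A^{(r)}_w(C)$ and
$$
B_r(w)=\binom Nw(1-p)^w\,p^{N-w}.
$$
\end{definition}

\begin{remark}\label{rem:ax}
By Ax's theorem \cite{Ax}, $2^L$ divides $W(g)$ for every $g\in C$. The number of common zeros of $f_1,\dots,f_r\in C$ equals $2^{-r}\sum_{y\in\F_2^r}W(y_1f_1+\dots+y_rf_r)$, and so it is divisible by $D$. Hence $A^{(r)}_w=0$ unless $D$ divides $w$.
\end{remark}

The following is our main result.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ such that the following hold whenever $3\le d\le m$ and $1\le r\le k$.
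\begin{itemize}
\item[$(a)$] For every multiple $w$ of $D$ with $0\le w\le N$,
$$
A_w^{(r)}=\gb kr\,D\left(B_r(w)+O\Big(\frac{N^{-c}}{\sqrt{1+\lambda}}\Big)\right).
$$
\item[$(b)$] Summing over all such $w$, we have
$$
\sum_{w}\left|A_w^{(r)}-\gb kr\,D\,B_r(w)\right|\ll \gb kr\,N^{-c}.
$$
\end{itemize}
\end{theorem}

The largest value of $B_r(w)$ has order $(1+\lambda)^{-1/2}$, so the error in $(a)$ is smaller than this by a power of the length. When $r=1$, Stirling's formula gives $B_1(w)\gg N^{-(1+c)/2}$ as long as $|w-N/2|$ is at most a small constant times $\sqrt{mN}$. After decreasing $c$, we obtain the following.

\begin{corollary}\label{cor:wd}
There is an absolute constant $c>0$ such that if $3\le d\le m$, and $w$ is a multiple of $2^{L-1}$ with $|w-N/2|\le c\sqrt{mN}$, then the number of words of weight $w$ in $\RM(d,m)$ is
$$
2^{\,k+L-1-N}\binom Nw\left(1+O(N^{-c})\right).
$$
In particular, for large $m$, every such $w$ is a weight of the code. The number of balanced words is $2^{k+L}(2\pi N)^{-1/2}(1+O(N^{-c}))$.
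\end{corollary}

The formula can be accurate already for small $m$. The proportion of balanced words in $\RM(3,7)$ is $0.28154\ldots$ by \cite{SITK}, and $4\binom{128}{64}2^{-128}=0.28154\ldots$ as well. The hypothesis $d\ge3$ is necessary, since $|W(g)|$ is zero or a power of $2$ for every quadratic $g$.

Our second result holds for every length.

\begin{theorem}\label{cosets}
Let $1\le d\le m$, let $g$ be any Boolean function on $\F_2^m$, and let $0\le w\le N$. The number of words of weight $w$ in $g+C$ is at most the number of words of weight $N/2$ in $C$. Equality holds only if $g\in C$ and $w=N/2$.
\end{theorem}

The conjecture of Cusick and Cheon \cite{CC} (see also \cite[Conjecture 1.1]{Bo}) is the case where $w=N/2$ and $g\in\RM(d+1,m)$.

\section{Elimination of Variables and Balanced Words in Cosets}\label{sec3}

Unless stated otherwise, random elements of finite vector spaces are uniformly distributed and independent. Put $\ee(\theta)=\exp(2\pi\sqrt{-1}\,\theta)$. Let $Z$ be the number of common zeros of a random $f=(f_1,\dots,f_r)\in C^r$, and let $Z_0$ be a binomial random variable with parameters $N$ and $p$. Their characteristic functions are
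$$
\chi(\alpha)=\E\,\ee(\alpha Z)\quad\text{and}\quad\chi_0(\alpha)=\E\,\ee(\alpha Z_0).
$$
By Remark~\ref{rem:ax}, $\chi$ has period $1/D$. Theorem~\ref{main} will follow by Fourier inversion from estimates of three kinds.
\begin{itemize}
\item[(1)] Close to $0$, the functions $\chi$ and $\chi_0$ nearly agree. We show this by comparing moments (Proposition~\ref{centre}).
\item[(2)] If $2^K\alpha$ is far from an integer for a suitably large $K$, then $\chi(\alpha)$ is small. We show this by passing to a small intersection of hypersurfaces (Proposition~\ref{minor}).
\item[(3)] The remaining $\alpha$ lie near nonzero dyadic rationals. For these we reduce to a question about the parity of the number of points on a variety (Proposition~\ref{major}).
\end{itemize}
We begin with Theorem~\ref{cosets}, where the positivity behind (2) and (3) appears in its simplest form.

\begin{proof}[Proof of Theorem~\ref{cosets}]
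Put $\psi_g(\alpha)=\E\,\ee(\alpha W(g+f))$, with $f$ random in $C$. Let $g_0,g_1$ be the restrictions of $g$ to $x_m=0$ and $x_m=1$. The corresponding pair of restrictions of $f$ is distributed as $(f'+h_0,f'+h_1)$, with $f'$ random in $\RM(d,m-1)$ and $h_0,h_1$ random in $\RM(d-1,m-1)$. Thus
$$
\psi_g(\alpha)=\E_{f'}\,G_0(f')G_1(f'),\quad\text{where}\quad G_i(f')=\E_{h_i}\,\ee(\alpha W(g_i+f'+h_i)).
$$
The $G_i$ are real, since $1\in\RM(d-1,m-1)$. So $\psi_0=\psi_1\ge0$. Moreover, the Cauchy-Schwarz inequality gives $\psi_g^2\le\psi_{g_0}\psi_{g_1}$, where $g_0,g_1$ are now viewed as functions on $\F_2^m$ that do not depend on $x_m$. The same holds for any other variable.

Fix $\alpha$. If $g$ maximizes $|\psi_g(\alpha)|$, then so do $g_0$ and $g_1$. Treating the variables in turn, we find that a constant function is a maximizer. Hence $|\psi_g(\alpha)|\le\psi_0(\alpha)$ for all $g$ and $\alpha$. With $z=N-2w$, this gives
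$$
\PP(W(g+f)=z)=\int_0^1\psi_g(\alpha)\,\ee(-\alpha z)\,d\alpha\le\int_0^1\psi_0(\alpha)\,d\alpha=\PP(W(f)=0).
$$
Equality forces $\psi_g(\alpha)\ee(-\alpha z)=\psi_0(\alpha)$ for all $\alpha$, so that $W(g+f)-z$ and $W(f)$ have the same distribution. Comparing means, we get $z=0$. Then $W(g+f)$ takes the value $N$, and so $g\in C$.
\end{proof}

From now on we assume that $d\ge3$.

\begin{definition}
For $u:\F_2^r\to\R$ and $S\subseteq\F_2^n$, let
$$
\varphi(u,S)=\E\,\ee\Big(\sum_{x\in S}u(f(x))\Big),\quad\text{with $f$ random in }\RM(d,n)^r.
$$
For $b\in\F_2^r$, put $\partial_bu(y)=u(y)-u(y+b)$. A random element $h$ of $\RM(d-1,n)$, not necessarily uniform, is called \emph{positive} if $\E\,\gamma(h)\ge0$ for every character $\gamma$ of the additive group $\RM(d-1,n)$.
\end{definition}

The uniform distribution on a subspace is positive, and so is any mixture of such distributions. In particular, a product of at least one and at most $d-1$ random affine functions is positive, as one sees by fixing all factors but one. Note also that $\chi(\alpha)=\varphi(\alpha\mathbf 1_0,\F_2^m)$, where $\mathbf 1_0$ is the indicator function of $0\in\F_2^r$.

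\begin{lemma}\label{elim}
If $S\subseteq\F_2^n$, $b\in\F_2^r$, and $h\in\RM(d-1,n)$ is positive, then
$$
|\varphi(u,S\times\F_2)|\le\E_h\,\varphi\big(\partial_bu,\;S\cap\{h=1\}\big).
$$
In particular, the right side is real and nonnegative.
\end{lemma}

\begin{proof}
Let $G=\RM(d,n)^r$ and $H=\RM(d-1,n)^r$. Expand the function $\Phi(g)=\ee\big(\sum_{x\in S}u(g(x))\big)$ on $G$ as $\sum_\gamma\widehat\Phi(\gamma)\gamma(g)$, where $\gamma$ runs over the characters of $G$. An element of $\RM(d,n+1)^r$ is uniquely of the form $g+x_{n+1}g'$ with $g\in G$ and $g'\in H$. Therefore
$$
\varphi(u,S\times\F_2)=\E\,\Phi(g)\Phi(g+g')=\sum_{\gamma|_H=1}\widehat\Phi(\gamma)^2 .
$$
On the other hand,
$$
\E_h\,\varphi\big(\partial_bu,S\cap\{h=1\}\big)=\E\,\Phi(g)\overline{\Phi(g+hb)}=\sum_\gamma|\widehat\Phi(\gamma)|^2\,\E_h\gamma(hb).
$$
Each $\E_h\gamma(hb)$ is nonnegative, and it equals $1$ if $\gamma|_H=1$.
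\end{proof}

No square root is lost in Lemma~\ref{elim}, and so we can afford to apply it a number of times proportional to $m$.

\begin{proposition}\label{descent}
Let $j,v,n\ge0$ be integers such that $m'=n+v$ satisfies
\begin{equation}\label{eq:budget}
2j\le m-m'\le dj.
\end{equation}
Let $2\le d'\le d-1$, and let $T\subseteq\F_2^n$ be the set of common zeros of $v$ random elements of $\RM(d',n)$. Then for any $u$ and any $b_1,\dots,b_{j+v}\in\F_2^r$,
$$
|\varphi(u,\F_2^m)|\le2^{1-m'}+\big|\E_T\,\varphi(\partial_{b_{j+v}}\cdots\partial_{b_1}u,\;T)\big|.
$$
\end{proposition}

\begin{proof}
Let $2\le s\le\min(d,a)$, and let $h$ be a product of $s-1$ random affine functions on $\F_2^{a-1}$. Their linear parts are dependent with probability at most $2^{s-a}$. If they are independent, then $\{h=1\}$ is an affine subspace of dimension $a-s$, and a random polynomial restricts to a random polynomial on it. Since $|\varphi|\le1$, Lemma~\ref{elim} gives
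$$
|\varphi(u,\F_2^a)|\le|\varphi(\partial_bu,\F_2^{a-s})|+2^{-(a-s)}.
$$
By \eqref{eq:budget}, $m-m'$ is a sum of $j$ integers from $[2,d]$. So $j$ such steps lead from $\F_2^m$ to $\F_2^{m'}=\F_2^n\times\F_2^v$, with total error at most $2^{1-m'}$.

Now remove the last $v$ variables one at a time by Lemma~\ref{elim}. Each time, take for $h$ a new random polynomial of degree at most $d'$ in the first $n$ variables. Bound the right side by $\E_h|\varphi|$ at every step but the last. Since $h$ and $h+1$ have the same distribution, the final set is distributed as $T$.
\end{proof}

\section{Dependent Sets of Points and Moments}\label{sec4}

\begin{definition}
For a nonempty $Y\subseteq\F_2^n$, let $\rho_i(Y)$ be the dimension of the restriction of $\RM(i,n)$ to $Y$. We call $Y$ \emph{independent} if $\rho_2(Y)=|Y|$, and \emph{dependent} otherwise. We say that $Y$ has \emph{type} $(a,\nu)$ if $\rho_1(Y)=a$ and $\rho_2(Y)=a+\nu$. The type of a tuple of points is that of its set of entries.
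\end{definition}

A random element of $\RM(i,n)$ vanishes on $Y$ with probability $2^{-\rho_i(Y)}$. If $i\ge2$ and $Y$ is independent, then its values on $Y$ are independent and uniform.

\begin{lemma}\label{count}
\begin{itemize}
\item[$(a)$] If $Y$ has type $(a,\nu)$, then $|Y|\le a+2^\nu-1$. In particular, $\nu\ge2$ if $Y$ is dependent.
\item[$(b)$] The number of $j$-tuples of points of $\F_2^n$ of type $(a,\nu)$ is at most $3^j\,2^{na}\,j^{j-a}\,2^{\nu j}$.
\end{itemize}
\end{lemma}

\begin{proof}
$(a)$ Choose an affine basis $Y_0\subseteq Y$ of the affine span of $Y$, and let $\xi_1,\dots,\xi_a$ be the corresponding barycentric coordinates. The products $\xi_i\xi_l$ with $i\ne l$ vanish on $Y_0$, so they span a space $V$ of functions on $Y$ with $\dim V\le\nu$. A point of $Y\setminus Y_0$ has at least two nonzero coordinates. Hence these products do not all vanish there, and their values determine the point. So $Y\setminus Y_0$ injects into the set of nonzero linear functionals on $V$.

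$(b)$ Choose $a$ positions that carry an affine basis, and $\nu$ further positions that extend it to a maximal independent subset. This can be done in at most $3^j$ ways. The entries in these positions can be chosen in at most $2^{na}2^{a\nu}$ ways. Now consider all points at which every quadratic polynomial vanishing on these $a+\nu$ entries also vanishes. They form a set of type $(a,\nu)$ that contains the remaining entries. By $(a)$, it has at most $j2^\nu$ elements. Multiplying the bounds gives $(b)$.
\end{proof}

We shall use the following standard bound for a binomial random variable $X$ with mean $\kappa$:
\begin{equation}\label{eq:binmom}
\E(X-\kappa)^s\le(9s\kappa)^{s/2}\quad\text{for even $s$ with }2\le s\le\kappa.
\end{equation}
It follows from $\E\exp(\theta(X-\kappa))\le\exp(\theta^2\kappa)$, which holds for $|\theta|\le1$, by taking $\theta=\pm\sqrt{s/\kappa}$.

The next result is a quantitative form, valid for many values of $r$, of the convergence of moments in \cite{DHKL}.

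\begin{proposition}\label{centre}
There is an absolute constant $\eta>0$ such that if $\lambda\ge m$ and $\lambda\alpha^2\le\eta m$, then $|\chi(\alpha)-\chi_0(\alpha)|\ll N^{-1/4}$.
\end{proposition}

\begin{proof}
We may assume that $m$ is large. We first show that
\begin{equation}\label{eq:mom}
\big|\E(Z-\lambda)^j-\E(Z_0-\lambda)^j\big|\le48^j(j\lambda)^{j/2}N^{-1/2}\quad\text{for }1\le j\le m/4.
\end{equation}
Write
$$
\E(Z-\lambda)^j=\sum_{x_1,\dots,x_j\in\F_2^m}\E\prod_{i=1}^j\big(\mathbf 1_0(f(x_i))-p\big).
$$
The same formula holds for $Z_0$, with $f$ replaced by a random function $\F_2^m\to\F_2^r$. We compare the two terms belonging to a tuple of type $(a,\nu)$. They agree if $\nu=0$, by Lemma~\ref{count}$(a)$. They both vanish if, for some $i$, there is a $g\in\RM(3,m)$ with $g(x_i)=1$ and $g(x_l)=0$ for all $l\ne i$.

Suppose there is no such $i$. Then every index occurs in some linear relation among the $j$ evaluation functionals on $\RM(3,m)$. A generic combination of these relations over $\overline{\F}_2$ gives nonzero scalars $c_1,\dots,c_j$ with $\sum_ic_ig(x_i)=0$ for all $g\in\RM(3,m)$. The evaluations of $\RM(1,m)$ and of $\RM(2,m)$ at the tuple are then orthogonal for the nondegenerate bilinear form $\sum_ic_iy_iy_i'$. Hence $2a+\nu\le j$.

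Expanding the product shows that each of the two terms has absolute value at most $2^jp^{a+\nu}$. By Lemma~\ref{count}$(b)$, and since $\lambda\ge j$, the left side of \eqref{eq:mom} is at most
$$
2\cdot6^j\sum_{\nu\ge1}\ \sum_{a\le(j-\nu)/2}\lambda^aj^{j-a}(2^jp)^\nu
\le2j\,6^j(j\lambda)^{j/2}\sum_{\nu\ge1}\Big(2^jp\sqrt{j/\lambda}\Big)^\nu .
$$
As $2^jp\sqrt{j/\lambda}\le2^j\sqrt{j/N}\le1/2$ and $4j^{3/2}\le4^j$, this proves \eqref{eq:mom}.

Now let $s=2\lfloor m/8\rfloor$. Apply Taylor's formula, with remainder of order $s$, to $\ee(\alpha(Z-\lambda))$ and $\ee(\alpha(Z_0-\lambda))$. By \eqref{eq:binmom}, \eqref{eq:mom} and $j!\ge(j/3)^j$, there is an absolute constant $c_0$ such that
$$
|\chi(\alpha)-\chi_0(\alpha)|\le N^{-1/2}\sum_{j=1}^{s-1}\Big(\frac{c_0\eta m}{j}\Big)^{j/2}+3\Big(\frac{c_0\eta m}{s}\Big)^{s/2}.
$$
Each term of the sum is at most $\exp(c_0\eta m)$. So the right side is $O(N^{-1/4})$ if $\eta$ is small enough.
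\end{proof}

\section{Common Zeros of Many Random Polynomials}\label{sec5}

In this section we study the random sets produced by Proposition~\ref{descent}. Here and in the next two sections, $m$ is larger than a suitable absolute constant, and
$$
\delta=\frac1{100},\qquad t=\Big\lceil\frac32\log_2m\Big\rceil .
$$

\begin{lemma}\label{sparse}
Let $\delta m\le\kappa\le m$ and $n=\kappa+t$. Let $S$ be the set of common zeros of random polynomials $g_i\in\RM(d_i,n)$, $1\le i\le\kappa$, where each $d_i\ge2$. Then with probability $1-O(2^{-3\kappa/2})$, the set $S$ is independent and $|S|\ge2^{t-1}$.
\end{lemma}

\begin{proof}
For every $Y\subseteq\F_2^n$ we have
\begin{equation}\label{eq:contain}
2^{-\kappa|Y|}\le\PP(Y\subseteq S)\le2^{-\kappa\rho_2(Y)}.
\end{equation}
Put $s_0=2^{t+3}$. The probability that $S$ contains an independent set of size $s_0$ is at most $2^{ts_0}/s_0!\le2^{-s_0}$. If $S$ is dependent but contains no such set, then it contains a minimal dependent set $Y$ of some size $s\le s_0$. Such a $Y$ has $\rho_2(Y)=s-1$ and is the support of a word of $\RM(2,n)^\perp=\RM(n-3,n)$. Hence $s\ge8$. By orthogonality of characters, the number of these $Y$ is at most $\E\,W(h)^s$, with $h$ random in $\RM(2,n)$.

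If the alternating form associated to $h$ has a radical of dimension $a$, then $|W(h)|\le2^{(n+a)/2}$. The probability of this event is at most
$$
\gb na\,2^{-a(n-a)-\binom a2}\le4\cdot2^{-\binom a2}.
$$
So the expected number of minimal dependent subsets of $S$ of size $s$ is at most
$$
4\sum_{a=0}^n2^{\,\kappa+ts-(n-a)s/2-\binom a2}.
$$
If $a\le n/8$, then $(n-a)/2-t\ge3n/8$, and the exponent is at most $-2n$ because $s\ge8$. If $a>n/8$, then the exponent is at most $-2n$ because $ts_0=o(n^2)$. Summing over $s$, we see that $S$ is dependent with probability $O(ns_02^{-2n}+2^{-s_0})=O(2^{-3\kappa/2})$.

Next, let $X$ be binomial with parameters $2^n$ and $2^{-\kappa}$, and put $s=2\lfloor\kappa/100\rfloor$. Let $1\le j\le s$, and note that $j\le2^t$. By \eqref{eq:contain}, only tuples with a dependent set of entries contribute to $\E|S|^j-\E X^j$. So Lemma~\ref{count} gives
$$
0\le\E|S|^j-\E X^j\le\sum_{a=1}^j\sum_{\nu\ge2}3^j\,2^{ta}j^{j-a}\,2^{-\nu(\kappa-j)}\le2\cdot24^j\,2^{tj-2\kappa}.
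$$
By the binomial theorem and \eqref{eq:binmom},
$$
\E(|S|-2^t)^s\le(9s2^t)^{s/2}+2\cdot25^s\,2^{ts-2\kappa}.
$$
Markov's inequality now yields
$$
\PP(|S|<2^{t-1})\le(36s/2^t)^{s/2}+2\cdot50^s\,2^{-2\kappa}\ll2^{-3\kappa/2},
$$
since $s/2^t\le m^{-1/2}$ and $50^s\le2^{\kappa/2}$.
\end{proof}

The second lemma concerns parity. Its proof uses the fact that the bias of a multilinear form does not decrease on restriction to subspaces (cf.\ \cite{Lo}). We then replace random factors by ``lazier'' ones, an idea that in other settings appears in \cite{KKS,HKS}.

\begin{lemma}\label{parity}
Let $d'\ge2$ and $v<n\le d'v$. If $T$ is the set of common zeros of $v$ random elements of $\RM(d',n)$, then $0\le\E(-1)^{|T|}\le2^{v-n}$.
\end{lemma}

\begin{proof}
Adding $1$ to each polynomial, we see that $\E(-1)^{|T|}$ is the mean of $(-1)^F$, where $F(h_1,\dots,h_v)=\sum_xh_1(x)\cdots h_v(x)$. Since $F$ is multilinear, this mean is the probability that $F$ vanishes identically in $h_i$ when the other arguments are random. So it is nonnegative, and it does not decrease if $h_i$ is restricted to a subspace.

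Choose integers $d_1,\dots,d_v\in[1,d']$ with sum $n$ and $d_v\ge2$. Restrict each $h_i$ to the span of the squarefree monomials of degree $d_i$. Identify this span with the component $\Lambda^{d_i}$ of the graded algebra $\Lambda=\F_2[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2)$. Then $F$ becomes the product $h_1\cdots h_v\in\Lambda^n\cong\F_2$. Multiplication pairs $\Lambda^{n-d_v}$ and $\Lambda^{d_v}$ perfectly, and therefore
\begin{equation}\label{eq:wedge}
\E(-1)^{|T|}\le\PP(h_1\cdots h_{v-1}=0\text{ in }\Lambda).
\end{equation}

Observe that $\dim\omega\Lambda^s\ge\binom as$ for every nonzero $\omega\in\Lambda^{n-a}$. Indeed, fix a monomial of $\omega$. The products of $\omega$ with the squarefree monomials of degree $s$ in the $a$ variables absent from it are linearly independent.

Now let $s\ge2$, $a\ge s+2$ and $\omega\in\Lambda^{n-a}$. We claim that for random $h\in\Lambda^s$ and $l_1,\dots,l_s\in\Lambda^1$,
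\begin{equation}\label{eq:swap}
\PP(\omega h=0)\le(1-2^{-s})\,\mathbf 1_{\omega=0}+2^{-s}\,\PP(\omega l_1\cdots l_s=0).
\end{equation}
We may assume that $\omega\ne0$. The left side is $2^{-\dim\omega\Lambda^s}$. Given $l_1,\dots,l_{s-1}$, the probability on the right is at least $2^{-\dim\omega l_1\Lambda^{s-1}}$. So it suffices to show that $\omega l_1\Lambda^{s-1}$ has codimension at least $s$ in $\omega\Lambda^s$. If $\omega l_1=0$, this follows from the observation above. Otherwise, multiplication by $l_1$ maps $\omega\Lambda^s$ onto a space of dimension at least $\binom{a-1}s>s$, and it kills $\omega l_1\Lambda^{s-1}$ since $l_1^2=0$. This proves \eqref{eq:swap}.

In \eqref{eq:wedge}, consider in turn each factor $h_i$ with $d_i\ge2$. Replace it by a product of $d_i$ new random linear forms with probability $2^{-d_i}$, and by $1$ otherwise. At each stage the product of the other factors is homogeneous of degree at most $n-d_i-2$. So by \eqref{eq:swap} the probability of vanishing does not decrease. We end with a product of $X$ random linear forms, where $X$ is itself random and $\E\,2^X\le2^{v-1}$. This product vanishes only if the forms are linearly dependent, which has probability at most $\E\,2^{X-n}\le2^{v-n}$.
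\end{proof}

\section{Estimates for the Characteristic Function}\label{sec6}

In this section we assume that $3\le d<m$ and $r\le m-t$. Thus $2\le L\le m/3+1$ and $\lambda\ge2^t$. Put
$$
M=m-r-t+1,\qquad K_0=\max\big(0,\;L-r+1+\lceil\delta m\rceil\big),\qquad K_1=\lfloor M/2\rfloor.
$$
Since $m$ is large, we have
\begin{equation}\label{eq:K}
D\le2^{K_0}\le2^{K_1}\quad\text{and}\quad\sqrt{2^{t-1}/\lambda}\le2^{-K_1}\le\sqrt{2^t/\lambda}\le m/\sqrt\lambda .
\end{equation}
Let $\epsilon_1,\dots,\epsilon_r$ be the standard basis of $\F_2^r$. For $1\le s\le r$ and $K\ge0$, a direct computation gives
\begin{equation}\label{eq:diff}
\partial_{\epsilon_s}^K\partial_{\epsilon_s}\cdots\partial_{\epsilon_1}(\alpha\mathbf 1_0)(y)=
\begin{cases}2^K\alpha\,(-1)^{y_1+\dots+y_s}&\text{if }y_{s+1}=\dots=y_r=0,\\0&\text{otherwise.}\end{cases}
\end{equation}
There are $s+K$ difference operators on the left.

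\begin{proposition}\label{minor}
For all real $\alpha$ and all integers $K$ with $K_0\le K\le K_1$,
$$
|\chi(\alpha)|\le|\cos(\pi2^K\alpha)|^{2^{t-1}}+O\big(D\,2^{-K}N^{-\delta^2}\big).
$$
\end{proposition}

\begin{proof}
Write $z_+=\max(z,0)$. Let $L_0=\lceil(1-\delta)m/d\rceil$, and put
$$
j=\min(L_0,M-K),\qquad v=(K-j)_+,\qquad s=1+(j-K)_+,
$$
$$
\kappa=v+r-s=K+r-1-j,\qquad n=\kappa+t,\qquad m'=n+v.
$$
Since $j\le L$ and $K\ge K_0$, we have $\kappa\ge\delta m$. Also $s\le r$, because either $s=1$ or $r-s=\kappa$. Further,
$$
m-m'=\min(M-K+j,\;M-2K+2j)\ge2j.
$$
Equality holds if $j=M-K$, whereas $m-m'\le(1-\delta)m\le dj$ if $j=L_0$. So \eqref{eq:budget} holds in either case, and in particular $\kappa\le m$.

Note that $j+v=s+K-1$. Let $u$ be the function obtained from $\alpha\mathbf 1_0$ by applying all the operators in \eqref{eq:diff} except for one $\partial_{\epsilon_s}$. Then $u(y)=0$ unless $y_{s+1}=\dots=y_r=0$, and in that case $\partial_{\epsilon_s}u(y)=\pm2^K\alpha$. Proposition~\ref{descent}, with $d'=2$, gives
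$$
|\chi(\alpha)|\le2^{1-m'}+\Big|\E\,\ee\Big(\sum_{x\in S}u(f(x))\Big)\Big|,
$$
where $f$ is random in $\RM(d,n)^r$, and $S$ is the set of common zeros of $v$ random quadratic polynomials and of $f_{s+1},\dots,f_r$. These are $\kappa$ polynomials in all, so Lemma~\ref{sparse} applies to $S$.

Condition on everything but $f_s$. This determines $S$. If $S$ is independent, then the conditional expectation is a product of $|S|$ factors, each of absolute value $|\cos(\pi2^K\alpha)|$. Hence
$$
|\chi(\alpha)|\le|\cos(\pi2^K\alpha)|^{2^{t-1}}+O\big(2^{-m'}+2^{-3\kappa/2}\big).
$$

It remains to compare $m'$ and $3\kappa/2$ with
$$
J=K-\log_2D=K+r-L-(r-L)_+ .
$$
Since $J\le\kappa+1$, we have $3\kappa/2-J\ge\delta m/2-1$. Since $m'\ge K+r-1-L_0+(K-L)_+$ and $L-L_0\ge\delta L-2$, we also have
$$
m'-J\ge\delta L+(r-L)_++(K-L)_+-3\ge\delta(K+r-L)-3\ge\delta^2m-3.
$$
This gives the stated error term.
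\end{proof}

\begin{proposition}\label{major}
Let $K\ge0$ be an integer with $L\le K+r\le L+\lceil\delta m\rceil$. Suppose that $\alpha=a/2^{K+1}+\theta$, where $a$ is odd and $|\theta|\le2^{-K_1}$. Then $|\chi(\alpha)|\ll mN^{-1/20}$.
\end{proposition}

\begin{proof}
Put
$$
i=K+r,\qquad j=\lfloor i/2\rfloor,\qquad v=i-j,\qquad m'=\lceil mv/i\rceil,\qquad n=m'-v.
$$
Since $m\le di$, we have $m-m'\le dj$ and $n\le(d-1)v$. Since $2\le i\le(1/3+\delta)m+2$, we have $j/i\ge1/3$ and
$$
m-m'-2j\ge\frac ji(m-2i)-1\ge\frac m{10},\qquad n-v\ge\frac vi(m-2i)\ge\frac m{10}.
$$
So we may apply Proposition~\ref{descent} with $d'=d-1$, using the $i$ operators in \eqref{eq:diff} for $s=r$. With $g=f_1+\dots+f_r$, which is random in $\RM(d,n)$, we get
$$
|\chi(\alpha)|\le2^{1-m'}+\big|\E\,\ee\big((a/2+2^K\theta)X\big)\big|,\quad\text{where}\quad X=\sum_{x\in T}(-1)^{g(x)}.
$$
Now $\ee(aX/2)=(-1)^{|T|}$ and $\E X^2=\E|T|=2^{n-v}$. Hence, by Lemma~\ref{parity},
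$$
|\chi(\alpha)|\le2^{1-m'}+2^{v-n}+2\pi\,2^K|\theta|\,2^{(n-v)/2}.
$$
The first two terms are $O(N^{-1/10})$. By \eqref{eq:K}, the last term is at most
$$
2\pi m\,2^{-r/2}\,2^{-(m-m'-2j)/2}\ll mN^{-1/20}.\qedhere
$$
\end{proof}

\section{Higher Weight Spectra of $\RM_2(d,m)$}\label{sec7}

We now combine the three estimates. Below, $c$ denotes a positive absolute constant that may be decreased from one occurrence to the next.

\begin{proposition}\label{local}
Assume that $3\le d<m$ and $r\le m-t$. For every multiple $z$ of $D$,
$$
\PP(Z=z)=D\,\PP(Z_0=z)+O\big(D\lambda^{-1/2}N^{-c}\big).
$$
\end{proposition}

\begin{proof}
Let $I=[-1/(2D),\,1/(2D)]$. Then
$$
\PP(Z=z)=D\int_I\chi(\alpha)\,\ee(-\alpha z)\,d\alpha,\qquad\PP(Z_0=z)=\int_{-1/2}^{1/2}\chi_0(\alpha)\,\ee(-\alpha z)\,d\alpha.
$$
Put $\alpha_0=\sqrt{\eta m/\lambda}$. By \eqref{eq:K}, we have $\alpha_0<2^{-K_1-2}<1/(2D)$. Proposition~\ref{centre} bounds $|\chi-\chi_0|$ on $[-\alpha_0,\alpha_0]$. For $|\alpha|\le1/2$, we have
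$$
|\chi_0(\alpha)|=\big(1-4p(1-p)\sin^2\pi\alpha\big)^{N/2}\le\exp(-4\lambda\alpha^2),
$$
so the integral of $|\chi_0|$ over $\alpha_0<|\alpha|\le1/2$ is $O(\lambda^{-1/2}N^{-c})$. In view of \eqref{eq:K}, it is enough to prove that
\begin{equation}\label{eq:goal}
\int_{\alpha\in I,\ |\alpha|>\alpha_0}|\chi(\alpha)|\,d\alpha\ll2^{-K_1}N^{-c}.
\end{equation}

Let $\|\theta\|$ be the distance from $\theta$ to the nearest integer. If $\|\theta\|<1/4$, then $\|2\theta\|=2\|\theta\|$. Consequently, if $\|2^K\alpha\|<1/4$ for all $K$ with $K'\le K\le K_1$, then $\alpha$ is within $2^{-K_1-2}$ of a multiple of $2^{-K'}$. This conclusion is also true, trivially, for $K'=K_1+1$. We distinguish three cases.

\smallskip
\emph{Case 1: $\|2^K\alpha\|\ge1/4$ for some $K\in[K_0,K_1]$.} Take the largest such $K$. Then $\alpha$ is within $2^{-K_1-2}$ of a multiple of $2^{-K-1}$. So the $\alpha\in I$ with a given value of $K$ form a set of measure at most $2^{K-K_1}/D$. On this set $|\cos(\pi2^K\alpha)|\le2^{-1/2}$. Since $2^t\ge m^{3/2}$, Proposition~\ref{minor} gives $|\chi(\alpha)|\ll D2^{-K}N^{-\delta^2}$. Summing over $K$, the contribution to \eqref{eq:goal} is $O(m2^{-K_1}N^{-\delta^2})$.

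\smallskip
For all other $\alpha\in I$, we can write $\alpha=a2^{-K_0}+\theta$ with $a$ an integer and $|\theta|\le2^{-K_1-2}$.

\smallskip
\emph{Case 2: $a\ne0$.} Then $K_0>0$, and so $2^{K_0}\ge2D$. The endpoints of $I$ are thus multiples of $2^{-K_0}$, and it follows that $a2^{-K_0}\in I$. In lowest terms, this fraction has a denominator $2^{K+1}$ with $D\le2^K<2^{K_0}$. So Proposition~\ref{major} applies. There are $2^{K_0}/D\ll N^\delta$ values of $a$, and the contribution is $O(m2^{-K_1}N^{\delta-1/20})$.

\smallskip
\emph{Case 3: $a=0$.} Here $\alpha_0<|\alpha|\le2^{-K_1-2}$. Use Proposition~\ref{minor} with $K=K_1$, together with \eqref{eq:K} and the inequality $\cos\pi y\le\exp(-\pi^2y^2/2)$ for $|y|\le1/2$. This gives
$$
|\chi(\alpha)|\le\exp(-2\lambda\alpha^2)+O(N^{-\delta^2})\ll N^{-c}.
$$
The contribution is $O(2^{-K_1}N^{-c})$, and \eqref{eq:goal} is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
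Bounded values of $m$ are absorbed by the implied constants. We first prove $(a)$ and $(b)$ with $\PP(Z=N-w)$ in place of $A_w^{(r)}/\gb kr$. Note that $B_r(w)=\PP(Z_0=N-w)$. If $d=m$, then $D=1$ and $Z$ is distributed as $Z_0$. So assume that $d<m$.

Suppose that $r\le m-t$. Then $(a)$ is Proposition~\ref{local}. With $c$ as in that proposition, put $R=N^{c/2}\sqrt\lambda$. Since $D\ll\sqrt\lambda$, there are $O(R/D)$ multiples $z$ of $D$ with $|z-\lambda|\le R$, and the errors for these add up to $O(N^{-c/2})$. Both $Z$ and $Z_0$ have mean $\lambda$ and variance at most $\lambda$, because the values of $f$ are pairwise independent. Hence $\PP(|Z-\lambda|>R)\le N^{-c}$. As the binomial law is unimodal, the sum of $D\,\PP(Z_0=z)$ over the remaining multiples $z$ of $D$ is at most $\PP(|Z_0-\lambda|>R-D)\ll N^{-c}$. This proves $(b)$.

Suppose next that $r>r_1=m-t$. Then $D=1$ for both $r_1$ and $r$. By Lemma~\ref{sparse}, the set $S$ of common zeros of $f_1,\dots,f_{r_1}$ is independent with probability $1-O(1/N)$. When it is, the common zeros of $f_1,\dots,f_r$ are obtained by retaining each point of $S$ independently with probability $2^{r_1-r}$. This operation takes the binomial law for $r_1$ to the binomial law for $r$, and it does not increase total variation distance. So $(b)$ for $r$ follows from $(b)$ for $r_1$. It implies $(a)$, since now $\lambda\le2^t\ll m^{3/2}$.

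Finally, we pass from tuples to subcodes. If $r\le2m$, then $f_1,\dots,f_r$ are linearly dependent with probability at most $2^{r-k}\le1/N$. Conditionally on being independent, they span a uniformly distributed subcode of dimension $r$. Hence
$$
\sum_w\Big|A_w^{(r)}\big/\gb kr-\PP(Z=N-w)\Big|\ll\frac1N .
$$
The same bound holds if $r>2m$. Indeed, a random subcode of dimension $r$ vanishes at a given point with probability at most $2^{-r}$, and so both laws give mass at least $1-1/N$ to $w=N$. This completes the proof.
\end{proof}

\section{Betti Numbers of the Matroid and its Elongations}\label{sec8}

Let $M_C$ be the vector matroid of a parity check matrix of $C$. Its $\ell$-th \emph{elongation} $M_C^{(\ell)}$ is the matroid whose independent sets are the sets of nullity at most $\ell$ in $M_C$. We denote by $\beta^{(\ell)}_{i,w}$ the $\mathbb N$-graded Betti numbers of the Stanley-Reisner ring of $M_C^{(\ell)}$. The case $\ell=0$ gives the Betti numbers of $C$.

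We recall their combinatorial description, which holds for every linear code (see \cite{JV,JRV} and \cite[Sections 4, 7 and 8]{GJLP}). The \emph{cycles} of $M_C$ are the supports of the subcodes of $C$. The nullity of a cycle $\sigma$ is the dimension of
$$
C(\sigma)=\{g\in C:\Supp(g)\subseteq\sigma\}.
$$
Let $\mu_\ell$ be the M\"obius function of the lattice formed by $\emptyset$ and the cycles of nullity greater than $\ell$. Then for $i\ge1$,
\begin{equation}\label{eq:betti}
\beta^{(\ell)}_{i,w}=\sum_\sigma|\mu_\ell(\emptyset,\sigma)|,
\end{equation}
where $\sigma$ runs over the cycles of nullity $i+\ell$ and cardinality $w$.

\begin{theorem}\label{betti}
For each $r\ge1$ there is a $\tau_r>0$ such that the following holds. If $3\le d\le\tau_rm$, and $i+\ell=r$ with $i\ge1$ and $\ell\ge0$, then for every multiple $w$ of $D$ with $0\le w\le N$,
$$
\beta^{(\ell)}_{i,w}=2^{\binom i2}\gb{r-1}{\ell}\gb kr\,D\,\Big(B_r(w)+O_r\big(N^{-1/2-c}\big)\Big),
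$$
where $c>0$ is absolute. For all other $w$, we have $\beta^{(\ell)}_{i,w}=0$.
\end{theorem}

The proof uses two known results.

\begin{proposition}\label{known}
\begin{itemize}
\item[$(a)$] {\rm(\cite{Wei}; see also \cite{BHL})} If $T\subseteq\F_2^m$ and $|T|\ge2^s$, then $\rho_d(T)\ge k(d,s)$.
\item[$(b)$] {\rm(\cite[Section 3]{ASW})} For $0<\varepsilon\le1/2$ and $1\le j<d\le m/4$, the number of words of $\RM(d,m)$ of weight at most $(1-\varepsilon)2^{m-j}$ is at most $\exp\big(O_\varepsilon(j^4\,k(d-j,m-j))\big)$.
\end{itemize}
\end{proposition}

Call a subcode $U$ \emph{generic} if $C(\Supp(U))=U$ and every linear functional on $U$ is the evaluation at some point of $\F_2^m$.

\begin{lemma}\label{generic}
If $\tau_r$ is small enough and $3\le d\le\tau_rm$, then the proportion of $r$-dimensional subcodes of $C$ that are not generic is $O_r(1/N)$.
\end{lemma}

\begin{proof}
Put $\varepsilon=2^{-r-1}$. Following the method of \cite{BHL}, we first show that if $T\subseteq\F_2^m$ and $\varepsilon|T|\ge2^{s+1}$, then for a random $h\in C$,
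\begin{equation}\label{eq:hoef}
\PP\Big(\Big|\sum_{x\in T}(-1)^{h(x)}\Big|\ge\varepsilon|T|\Big)\le2\exp\big(-\varepsilon^2k(d,s)/8\big).
\end{equation}
By Proposition~\ref{known}$(a)$, after discarding fewer than $2^s$ points, we can partition $T$ into blocks of size $k(d,s)$ on each of which $h$ takes independent uniform values. On the event in \eqref{eq:hoef}, the mean of the block averages of $(-1)^h$ has absolute value at least $\varepsilon/2$. By convexity, the exponential moments of this mean are at most those of a single block average. So Hoeffding's bound gives \eqref{eq:hoef}.

Let $U$ be spanned by random $f_1,\dots,f_r\in C$, and write $f_y=\sum_ly_lf_l$ for $y\in\F_2^r$. By \eqref{eq:hoef}, with probability $1-O_r(1/N)$ we have $|W(f_y)|<\varepsilon N$ for all $y\ne0$. Assume this. Then $f=(f_1,\dots,f_r)$ takes each value in $\F_2^r$ at least $\varepsilon N$ times. In particular, $\dim U=r$ and the second condition for genericity holds.

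Suppose that some $g\in C\setminus U$ vanishes at all the $Z$ common zeros of $U$. Then the mean of $W(g+f_y)$ over $y$ equals $Z\ge\varepsilon N$. After replacing $g$ by a suitable $g+f_y$, we may thus assume that $0<\wt(g)\le(1-\varepsilon)N/2$. We take a union bound over all $g\in C$ with weight in this range.

Fix such a $g$ and let $T=\Supp(g)$. Let $j$ be the largest integer in $[1,d-1]$ with $|T|\le(1-\varepsilon)2^{m-j}$. Then $|T|\ge2^{m-j-2}$, where for $j=d-1$ we use that $C$ has minimum distance $2^{m-d}$. If $f$ has no zero on $T$, then $\sum_y\sum_{x\in T}(-1)^{f_y(x)}=0$. So the event in \eqref{eq:hoef} occurs for some $h=f_y$ with $y\ne0$. By Proposition~\ref{known}$(b)$, the total probability is at most
$$
2^{r+1}\sum_{j=1}^{d-1}\exp\Big(O_r\big(j^4k(d-j,m-j)\big)-\frac{\varepsilon^2}8\,k(d,m-j-r-4)\Big).
$$
Now $k(d,m-j-r-4)\ge2^{-r-4}k(d,m-j)$. Also, comparing consecutive binomial coefficients gives $k(d-j,m-j)\le(2\tau_r)^jk(d,m-j)$ when $\tau_r\le1/4$. Hence, if $\tau_r$ is small enough, each exponent is at most $-c_rm^3$ for some $c_r>0$. The lemma follows.
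\end{proof}

\begin{proof}[Proof of Theorem~\ref{betti}]
A cycle $\sigma$ of nullity $r$ is the support of the $r$-dimensional subcode $U=C(\sigma)$. In view of Remark~\ref{rem:ax}, this gives the last assertion. The cycles contained in $\sigma$ are the supports of the subspaces of $U$, and so $\mu_\ell(\emptyset,\sigma)=O_r(1)$ in all cases.

If $U$ is generic, then for subspaces $U_1,U_2\subseteq U$ we have $\Supp(U_1)\subseteq\Supp(U_2)$ if and only if $U_1\subseteq U_2$. So the cycles contained in $\sigma$ form a copy of the lattice of subspaces of $\F_2^r$. In that lattice, an interval of length $j$ has M\"obius number $(-1)^j2^{\binom j2}$. Therefore
$$
\mu_\ell(\emptyset,\sigma)=-\sum_{j=0}^{i-1}(-1)^j2^{\binom j2}\gb rj=(-1)^i\,2^{\binom i2}\gb{r-1}{i-1},
$$
where the sum telescopes because $\gb rj=\gb{r-1}{j-1}+2^j\gb{r-1}j$. Every generic subcode of dimension $r$ arises from exactly one cycle of nullity $r$. So \eqref{eq:betti} and Lemma~\ref{generic} yield
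$$
\beta^{(\ell)}_{i,w}=2^{\binom i2}\gb{r-1}{\ell}A_w^{(r)}+O_r\Big(\gb kr\frac1N\Big).
$$
The result now follows from Theorem~\ref{main}$(a)$.
\end{proof}

\begin{remark}
We close by indicating what remains open. Our formulas are asymptotic, and although they account for almost all subcodes, they do not give the relative size of $A_w^{(r)}$ far out in the tails. For fixed $d$, the range $|w-N/2|\le c\sqrt{mN}$ in Corollary~\ref{cor:wd} can be enlarged by at most a power of $m$, since the main term tends to $0$ once $|w-N/2|\ge\sqrt{kN}$. It would be interesting to find the true range. It is also natural to expect an analogue of Theorem~\ref{main} for $\RM_q(d,m)$ with $q>2$ fixed. However, Lemma~\ref{elim} depends on a line having exactly two points, and we do not know a substitute for it when $q$ is large compared with $d$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ASW} E. Abbe, A. Shpilka and A. Wigderson, Reed-Muller codes for random erasures and errors, \emph{IEEE Trans. Inform. Theory} \textbf{61} (2015), 5229--5252; arXiv:1411.4590.

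\bibitem{Ax} J. Ax, Zeroes of polynomials over finite fields, \emph{Amer. J. Math.} \textbf{86} (1964), 255--261.

\bibitem{BHL} I. Ben-Eliezer, R. Hod and S. Lovett, Random low-degree polynomials are hard to approximate, \emph{Comput. Complexity} \textbf{21} (2012), 63--81.

\bibitem{Bo} Y. L. Borissov, On Cusick-Cheon's conjecture about balanced Boolean functions in the cosets of the binary Reed-Muller code, arXiv:0802.3437.

\bibitem{CC} T. W. Cusick and Y. Cheon, Counting balanced Boolean functions in $n$ variables with bounded degree, \emph{Experiment. Math.} \textbf{16} (2007), 101--106.

\bibitem{DHKL} A. M. Dalzell, A. W. Harrow, D. E. Koh and R. L. La Placa, How many qubits are needed for quantum computational supremacy?, \emph{Quantum} \textbf{4} (2020), 264.

\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb and B. Simon, Phase transitions and reflection positivity I, \emph{Comm. Math. Phys.} \textbf{62} (1978), 1--34.

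\bibitem{GJLP} S. R. Ghorpade, T. Johnsen, R. Ludhani and R. Pratihar, Betti numbers and higher weight spectra of Reed-Muller codes $\RM_q(2,2)$, arXiv:2408.02548.

\bibitem{Go} W. T. Gowers, A new proof of Szemer\'edi's theorem, \emph{Geom. Funct. Anal.} \textbf{11} (2001), 465--588.

\bibitem{HKM} T. Helleseth, T. Kl{\o}ve and J. Mykkeltveit, The weight distribution of irreducible cyclic codes with block lengths $n_1((q^l-1)/N)$, \emph{Discrete Math.} \textbf{18} (1977), 179--211.

\bibitem{HKS} Z. Hunter, M. Kwan and L. Sauermann, Exponential anticoncentration of the permanent, preprint, 2025.

\bibitem{JRV} T. Johnsen, J. Roksvold and H. Verdure, A generalization of weight polynomials to matroids, \emph{Discrete Math.} \textbf{339} (2016), 632--645.

\bibitem{JV} T. Johnsen and H. Verdure, Hamming weights and Betti numbers of Stanley-Reisner rings associated to matroids, \emph{Appl. Algebra Engrg. Comm. Comput.} \textbf{24} (2013), 73--93.

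\bibitem{J} R. Jurrius, Weight enumeration of codes from finite spaces, \emph{Des. Codes Cryptogr.} \textbf{63} (2012), 321--330.

\bibitem{KKS} J. Kahn, J. Koml\'os and E. Szemer\'edi, On the probability that a random $\pm1$-matrix is singular, \emph{J. Amer. Math. Soc.} \textbf{8} (1995), 223--240.

\bibitem{KT} T. Kasami and N. Tokura, On the weight structure of Reed-Muller codes, \emph{IEEE Trans. Inform. Theory} \textbf{16} (1970), 752--759.

\bibitem{KLP} T. Kaufman, S. Lovett and E. Porat, Weight distribution and list-decoding size of Reed-Muller codes, \emph{IEEE Trans. Inform. Theory} \textbf{58} (2012), 2689--2696.

\bibitem{KGP} K. Khoruzhii, P. Gel{\ss} and S. Pokutta, The weight distribution of the third-order Reed-Muller code of length 2048, arXiv:2607.02365.

\bibitem{Lo} S. Lovett, The analytic rank of tensors and its applications, \emph{Discrete Anal.} (2019), Paper No. 7.

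\bibitem{MS} F. J. MacWilliams and N. J. A. Sloane, \emph{The Theory of Error-Correcting Codes}, North-Holland, Amsterdam, 1977.

\bibitem{Sa} A. Samorodnitsky, An upper bound on $\ell_q$ norms of noisy functions, \emph{IEEE Trans. Inform. Theory} \textbf{66} (2020), 742--748.

\bibitem{SS} O. Sberlo and A. Shpilka, On the performance of Reed-Muller codes with respect to random errors and erasures, in: \emph{Proc. ACM-SIAM Symposium on Discrete Algorithms}, 2020, 1357--1376.

\bibitem{SB} N. J. A. Sloane and E. R. Berlekamp, Weight enumerator for second-order Reed-Muller codes, \emph{IEEE Trans. Inform. Theory} \textbf{16} (1970), 745--751.

\bibitem{SITK} M. Sugino, Y. Ienaga, N. Tokura and T. Kasami, Weight distribution of $(128,64)$ Reed-Muller code, \emph{IEEE Trans. Inform. Theory} \textbf{17} (1971), 627--628.

\bibitem{Wei} V. K. Wei, Generalized Hamming weights for linear codes, \emph{IEEE Trans. Inform. Theory} \textbf{37} (1991), 1412--1418.

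\end{thebibliography}

\end{document}
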